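\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\small

\title{\bf Sharp uniform cover inequalities for the volume of coordinate sections of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Brazitikos, Giannopoulos and Liakopoulos proved a restricted dual Loomis-Whitney inequality for the sections of a centered convex body that correspond to an $s$-uniform cover of $d$ coordinates. We show that it holds with the constant $((d+1)^d/d!)^s$. The $s$-th root of this constant is optimal up to a factor $O(d)$ for every cover, and up to an absolute factor for every partition. It follows that the best value of the absolute constant in their theorem is $e$. We also find the exact constants, for every cover and in every dimension, in two versions of the inequality that involve maximal sections. The first settles the symmetric case and proves a conjecture of Al\'{\i}as, Gonz\'alez Merino and Mar\'{\i}n Gimeno. The second concerns centered bodies and is an equality for the simplex.
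\end{abstract}

\section{Introduction}

Let $\{e_1,\ldots,e_n\}$ be an orthonormal basis of $\R^n$. The Loomis-Whitney inequality \cite{LW} bounds the volume of a convex body $K\subset\R^n$ from above by means of its projections onto the hyperplanes $e_i^\perp$. Sections give a bound in the opposite direction: Meyer \cite{Meyer} showed that
\begin{equation}\label{eq:meyer}
\prod_{i=1}^n|K\cap e_i^\perp|\ls\frac{n^n}{n!}\,|K|^{n-1}.
\end{equation}
For $\tau\subseteq[n]=\{1,\ldots,n\}$ put $F_\tau={\rm span}\{e_j:j\in\tau\}$ and $E_\tau=F_\tau^\perp$. A family $\Sigma=(\sigma_1,\ldots,\sigma_r)$ of subsets of $\sigma\subseteq[n]$, with repetitions allowed, is an \emph{$s$-uniform cover} of $\sigma$ if each element of $\sigma$ lies in exactly $s$ members of the family. We always write
$$d=|\sigma|,\qquad d_i=|\sigma_i|,\qquad\hbox{so that}\qquad d_1+\cdots+d_r=ds.$$
We also assume throughout that $0<d_i<d$ for all $i$, whence $d\gr2$ and $r>s$. (A member equal to $\emptyset$ or $\sigma$ contributes the same volume factor to both sides of \eqref{eq:BGL} below.) Bollob\'as and Thomason \cite{BT} extended the Loomis-Whitney inequality to all uniform covers of $[n]$, and Liakopoulos \cite{Lia} did the same for \eqref{eq:meyer}.

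The \emph{restricted} inequalities, in which $\sigma$ is a proper subset of $[n]$, were studied for general covers by Brazitikos, Giannopoulos and Liakopoulos in \cite{BGL}. Their inequality for projections is now known with the best constant, by \cite{ABBC} and \cite{MNZ}. Our subject is their inequality for sections. Recall that a convex body is centered if its centroid is the origin.

\begin{theorem}[Brazitikos-Giannopoulos-Liakopoulos]\label{th:BGL}
There is an absolute constant $c_0>0$ such that, for every $s$-uniform cover $(\sigma_1,\ldots,\sigma_r)$ of a set $\sigma\subsetneq[n]$ and every centered convex body $K$ in $\R^n$,
\begin{equation}\label{eq:BGL}
\prod_{i=1}^r|K\cap E_{\sigma_i}|\ls\frac{(c_0d)^{ds}}{d_1^{d_1}\cdots d_r^{d_r}}\,|K\cap E_\sigma|^s|K|^{r-s}.
\end{equation}
\end{theorem}

Later work replaced $|K\cap E_\sigma|$ by $M_\sigma(K)$, where
$$M_\tau(K)=\max_{x\in\R^n}|K\cap(x+E_\tau)|.$$
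Al\'{\i}as, Gonz\'alez Merino and Mar\'{\i}n Gimeno \cite[Conjecture 1.4]{AGM} conjectured that every convex body satisfies
\begin{equation}\label{eq:conj}
\prod_{i=1}^r|K\cap E_{\sigma_i}|\ls A(\Sigma)\,M_\sigma(K)^s|K|^{r-s},\qquad A(\Sigma):=\frac{(d!)^{r-s}}{\prod_{i=1}^r(d-d_i)!}.
\end{equation}
They proved this when the complements $\sigma\setminus\sigma_i$ can be grouped into partitions of $\sigma$. The case $r=2$ is due to Alonso-Guti\'errez, Artstein-Avidan, Gonz\'alez Merino, Jim\'enez and Villa \cite{AAGJV}. These results do not cover the direct analogue of \eqref{eq:meyer}, where the $\sigma_i$ are the singletons of $\sigma$ and $d\gr3$. For general covers, Alonso-Guti\'errez, Bernu\'es, Brazitikos and Carbery \cite{ABBC} obtained \eqref{eq:conj} with $d^{d(r-s)}/\prod_i(d-d_i)^{d-d_i}$ in place of $A(\Sigma)$. One returns from such estimates to the setting of Theorem \ref{th:BGL} through Fradelizi's inequality \cite{Fr97} for centered bodies,
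\begin{equation}\label{eq:fradelizi}
M_\sigma(K)\ls\kappa_{n,d}\,|K\cap E_\sigma|,\qquad\kappa_{n,d}:=\Big(\frac{n+1}{n-d+1}\Big)^{n-d},
\end{equation}
and $\kappa_{n,d}\to e^d$ as $n\to\infty$. For the cover by singletons this gives a constant of order $e^{2d}$, while \eqref{eq:BGL} gives $(c_0d)^d$.

In Section 3 we prove the following estimate, whose proof does not pass through \eqref{eq:fradelizi}.

\begin{theorem}\label{th:main}
Let $(\sigma_1,\ldots,\sigma_r)$ be an $s$-uniform cover of $\sigma\subsetneq[n]$. Every centered convex body $K$ in $\R^n$ satisfies
\begin{equation}\label{eq:main}
\prod_{i=1}^r|K\cap E_{\sigma_i}|\ls\Big(\frac{(d+1)^d}{d!}\Big)^s\,|K\cap E_\sigma|^s|K|^{r-s}.
\end{equation}
Moreover, the right hand side may be multiplied by $\prod_{i=1}^r\frac{n!}{(n-d_i)!\,(n+1)^{d_i}}$, which is less than $1$.
\end{theorem}

For every cover and every $n$, the refined constant is smaller than any constant that can be obtained by combining \eqref{eq:fradelizi} with an inequality of the form \eqref{eq:conj}; see Remark \ref{rem:compare}.

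Let $C(\Sigma)$ be the least constant that can replace $((d+1)^d/d!)^s$ in \eqref{eq:main} for all centered convex bodies in all dimensions $n>d$. The examples of Section 4 show how close Theorem \ref{th:main} comes to it.

\begin{theorem}\label{th:lower}
Let $\Sigma$ be an $s$-uniform cover of a set with $d$ elements. Then
\begin{equation}\label{eq:lower}
\frac{e^d}{45\,d^{3/2}}\ls C(\Sigma)^{1/s}\ls\frac{(d+1)^d}{d!}<\frac{1.1\,e^d}{\sqrt d}.
\end{equation}
If $s=1$, then $C(\Sigma)\gr e^d/(55\sqrt d)$. If $\Sigma$ is the partition into singletons, then $d^d/d!\ls C(\Sigma)<e\,d^d/d!$.
\end{theorem}

\begin{corollary}\label{cor:c0}
The smallest constant $c_0$ for which Theorem \ref{th:BGL} holds is $c_0=e$.
\end{corollary}

In Section 5 we turn to maximal sections, for which we find the exact constants. The first result proves the conjectured inequality \eqref{eq:conj}, with maximal sections on the left as well. The \emph{atoms} of $\Sigma$ are the classes into which $\sigma$ splits when we identify elements that belong to the same members of $\Sigma$.

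\begin{theorem}\label{th:max}
Let $\Sigma=(\sigma_1,\ldots,\sigma_r)$ be an $s$-uniform cover of $\sigma\subsetneq[n]$. Every convex body $K$ in $\R^n$ satisfies
\begin{equation}\label{eq:max}
\prod_{i=1}^rM_{\sigma_i}(K)\ls A(\Sigma)\,M_\sigma(K)^s|K|^{r-s}.
\end{equation}
In particular \eqref{eq:conj} holds. If $0\in{\rm int}(K)$, then equality holds in \eqref{eq:conj} if and only if all non-empty sections $K\cap(x+E_\sigma)$ have the same volume and the orthogonal projection $Q$ of $K$ onto $F_\sigma$ is the convex hull of the sets $Q\cap F_\pi$, where $\pi$ runs over the atoms of $\Sigma$.
\end{theorem}

For example, $\conv\{\pm e_j:j\in\sigma\}+L$ gives equality for every symmetric convex body $L\subset E_\sigma$. When $K$ is origin symmetric we have $M_\tau(K)=|K\cap E_\tau|$, so $A(\Sigma)$ is the best constant in \eqref{eq:BGL} for symmetric bodies. The second result has the hypothesis and the right hand side of Theorem \ref{th:BGL}, up to the constant, and a larger left hand side.

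\begin{theorem}\label{th:simplex}
Let $(\sigma_1,\ldots,\sigma_r)$ be an $s$-uniform cover of $\sigma\subsetneq[n]$. Every centered convex body $K$ in $\R^n$ satisfies
\begin{equation}\label{eq:simplex}
\prod_{i=1}^rM_{\sigma_i}(K)\ls\frac{(n!)^{r-s}((n-d)!)^s}{\prod_{i=1}^r(n-d_i)!}\,\kappa_{n,d}^s\,|K\cap E_\sigma|^s|K|^{r-s}.
\end{equation}
Equality holds for the centered translate of $\conv\{0,e_1,\ldots,e_n\}$.
\end{theorem}

We do not determine the exact value of $C(\Sigma)$. The natural guess $C(\Sigma)=A(\Sigma)$ is false: for two hyperplanes $A(\Sigma)=2$, while $2.03<C(\Sigma)\ls9/2$ (see Remark \ref{rem:counter}). In this case \cite{AAGJV} and \eqref{eq:fradelizi} give the upper bound $2e^2$.

\section{Notation and background information}

The volume $|\cdot|$ of a section is always computed in the dimension of the affine subspace that defines it. In polar coordinates, $d\theta$ is the surface measure on the unit sphere (the counting measure in dimension one). We write $u_+=\max\{u,0\}$. A \emph{gauge} is a measurable function $\ell$ with $\ell(tx)=t\ell(x)$ for $t\gr0$ and $0<\ell(x)<\infty$ for $x\neq0$; it need not be convex.

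From now on $\sigma=[d]$, $F_\sigma=\R^d$ and $m=n-d\gr1$. For $\tau\subseteq[d]$, the projection of $x\in\R^d$ onto $F_\tau$ is $x_\tau$, and the marginal on $F_\tau$ of a density $f$ on $\R^d$ is
$$f_\tau(x)=\int_{F_{[d]\setminus\tau}}f(x+y)\,dy,\qquad x\in F_\tau.$$
Our inequalities are homogeneous, so we may assume that $|K|=1$. The \emph{section function} $f(x)=|K\cap(x+E_\sigma)|$ is then an upper semicontinuous probability density on $\R^d$, and
\begin{equation}\label{eq:marginal}
f_\tau(x)=|K\cap(x+E_\tau)|,\qquad\max f_\tau=M_\tau(K).
\end{equation}
By Brunn's theorem, $f_\tau^{1/(n-|\tau|)}$ is concave on the projection of $K$ onto $F_\tau$; in particular $f$ is log-concave. If $K$ is centered, then $f$ is centered, meaning that $\int xf(x)\,dx=0$, and $0$ is an interior point of its support. Marginals of log-concave densities are log-concave, and log-concave densities have finite moments and finite entropy. These facts can be found in \cite{BGVV}.

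Let $(\sigma_1,\ldots,\sigma_r)$ be an $s$-uniform cover of $[d]$. Finner's inequality \cite{Finner} states that non-negative integrable functions $g_i$ on $F_{\sigma_i}$ satisfy
\begin{equation}\label{eq:finner}
\int_{\R^d}\prod_{i=1}^rg_i(x_{\sigma_i})^{1/s}dx\ls\prod_{i=1}^r\Big(\int_{F_{\sigma_i}}g_i\Big)^{1/s}.
\end{equation}
Write $h(q)=-\int q\log q$ for the entropy of a density $q$. If $q$ is a log-concave density on $\R^d$, then
\begin{equation}\label{eq:entropy}
s\,h(q)\ls\sum_{i=1}^rh(q_{\sigma_i})\qquad\hbox{and}\qquad h(q_{\sigma_i})\ls d_i-\log\sup q_{\sigma_i}.
\end{equation}
The first is Shearer's inequality for densities (see \cite{MT}), and the second is \cite[Proposition I.2]{BM}.

The complements $\tau_i=[d]\setminus\sigma_i$ form an $(r-s)$-uniform cover of $[d]$ with the same atoms. Applied to this cover, the theorem of Liakopoulos \cite{Lia} says that every convex body $D\subset\R^d$ with $0\in{\rm int}(D)$ satisfies
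\begin{equation}\label{eq:lia}
\prod_{i=1}^r|D\cap F_{\tau_i}|\ls A(\Sigma)\,|D|^{r-s}.
\end{equation}
B\"or\"oczky, Kalantzopoulos and Xi \cite{BKX} proved that equality holds if and only if $D$ is the convex hull of the sets $D\cap F_\pi$, where $\pi$ runs over the atoms.

Finally, we use Ball's theorem \cite{Ball}: if $g$ is an even log-concave function on $\R^d$ with $0<\int g<\infty$ and $k\gr1$, then
\begin{equation}\label{eq:ball}
\rho_k(\theta)=\Big(k\int_0^\infty g(t\theta)t^{k-1}dt\Big)^{1/k}
\end{equation}
is the radial function of a symmetric convex body.

\section{Restricted dual Loomis-Whitney inequalities for centered bodies}

We attach to each marginal of the section function a gauge with small expectation, average these gauges, and apply Finner's inequality. The first lemma uses the sign change argument familiar from proofs of Berwald's inequality.

\begin{lemma}\label{lem:gauge}
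Let $1\ls k<n$ and let $g$ be a probability density on $\R^k$ that vanishes outside a convex body containing $0$ in its interior. Assume that $g^{1/(n-k)}$ is concave on this body. Then there is a gauge $\ell$ on $\R^k$ such that
\begin{equation}\label{eq:gauge}
\int\ell g\ls k\qquad\hbox{and}\qquad g(0)\int e^{-\ell}=\frac{n!}{(n-k)!\,(n+1)^k}.
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in S^{k-1}$ choose $R=R(\theta)>0$ so that the function $\psi(t)=g(0)(1-t/R)_+^{n-k}$ satisfies
\begin{equation}\label{eq:R}
\int_0^\infty g(t\theta)t^{k-1}dt=\int_0^\infty\psi(t)t^{k-1}dt=g(0)R^k\,\frac{(k-1)!\,(n-k)!}{n!}.
\end{equation}
Define $\ell(t\theta)=(n+1)t/R(\theta)$. Then $\int e^{-\ell}=(k-1)!\,(n+1)^{-k}\int R(\theta)^kd\theta$. Integrating \eqref{eq:R} over the sphere we get the identity in \eqref{eq:gauge}.

Fix $\theta$ and let $[0,b]$ be the support of $t\mapsto g(t\theta)$, $t\gr0$. By concavity $g(t\theta)\gr g(0)(1-t/b)_+^{n-k}$, so \eqref{eq:R} forces $b\ls R$. On $[0,b]$ the function $g(t\theta)^{1/(n-k)}-\psi(t)^{1/(n-k)}$ is therefore concave, and it vanishes at $0$. For $t>b$ it is non-positive. Hence there is $t_0$ such that $(t-t_0)(g(t\theta)-\psi(t))\ls0$ for all $t\gr0$. Multiplying by $t^{k-1}$, integrating and using \eqref{eq:R}, we obtain
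$$\int_0^\infty g(t\theta)t^kdt\ls\int_0^\infty\psi(t)t^kdt=\frac{kR}{n+1}\int_0^\infty g(t\theta)t^{k-1}dt.$$
Now multiply by $(n+1)/R(\theta)$ and integrate over the sphere.
\end{proof}

The next lemma is where the position of the centroid is used. With $\sup f$ in place of $f(0)$ it is a classical estimate of Milman and Pajor \cite{MP}; one-dimensional estimates in terms of the value at the barycenter appear in \cite{Fr99}. The lemma shows that passing from $\sup f$ to $f(0)$ costs nothing, although their ratio can be as large as $e^d$.

\begin{lemma}\label{lem:key}
Let $f$ be a centered log-concave probability density on $\R^d$ and let $\ell$ be a gauge with $\int\ell f\ls d$. Then
\begin{equation}\label{eq:key}
f(0)\int_{\R^d}e^{-\ell}\gr\frac{d!}{(d+1)^d}.
\end{equation}
\end{lemma}

\begin{proof}
Since $0$ is an interior point of the support of $f$, there is $a\in\R^d$ such that $f(x)\ls f(0)e^{-\langle a,x\rangle}$ for all $x$. Set $\lambda=\frac{d+1}{d+2}$. Since $f$ is centered and $\int\ell f\ls d$,
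\begin{align}\label{eq:multiplier}
1&\ls\int\big(d+1-\ell(x)+\lambda\langle a,x\rangle\big)f(x)\,dx
\ls f(0)\int\big(d+1-\ell(x)+\lambda\langle a,x\rangle\big)_+e^{-\langle a,x\rangle}dx\\
\nonumber&=f(0)\int_{S^{d-1}}\ell(\theta)^{-d}\,I\Big(\frac{\langle a,\theta\rangle}{\ell(\theta)}\Big)d\theta,
\end{align}
where
$$I(\alpha)=\int_0^\infty\big(d+1-(1-\lambda\alpha)t\big)_+e^{-\alpha t}t^{d-1}dt.$$
We have $I(0)=(d+1)^d/d$ and $\int e^{-\ell}=(d-1)!\int\ell(\theta)^{-d}d\theta$. Thus \eqref{eq:key} follows from \eqref{eq:multiplier} once we show that $I(\alpha)\ls I(0)$ for every $\alpha\in\R$.

Suppose first that $c:=1-\lambda\alpha>0$. Put $\beta=\lambda\alpha/c$, so that $1+\beta=1/c>0$. Let $B$ be a random variable with the beta density $d(d+1)u^{d-1}(1-u)$ on $[0,1]$. The substitution $t=(d+1)u/c$ gives
$$I(\alpha)=I(0)\,c^{-d}\,\E e^{-\beta(d+2)B}.$$
Let $\Gamma$ be independent of $B$, with density $t^{d+1}e^{-t}/(d+1)!$ on $(0,\infty)$. Then $\E\Gamma=d+2$, and by the beta-gamma identity $B\Gamma$ has density $t^{d-1}e^{-t}/(d-1)!$. Jensen's inequality, applied conditionally on $B$, yields
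$$\E e^{-\beta(d+2)B}\ls\E e^{-\beta B\Gamma}=(1+\beta)^{-d}=c^d.$$
So $I(\alpha)\ls I(0)$ for $\alpha<1/\lambda$, and by Fatou's lemma also for $\alpha=1/\lambda$.

If $\alpha=1/u$ with $0<u\ls\lambda$, then the positive part may be dropped, and
$$I(1/u)=(d-1)!\,u^d(d+1+d\lambda-du).$$
The derivative of this expression is $d!\,u^{d-1}(d+1+d\lambda-(d+1)u)>0$. Hence $I(1/u)\ls I(1/\lambda)\ls I(0)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:main}.} Let $|K|=1$ and let $f$ be the section function of $K$. Let $\ell_i$ be the gauge on $F_{\sigma_i}$ that Lemma \ref{lem:gauge} provides for $f_{\sigma_i}$, and define
$$\ell(x)=\frac1s\sum_{i=1}^r\ell_i(x_{\sigma_i}).$$
This is a gauge on $\R^d$ because every coordinate is covered, and $\int\ell f=\frac1s\sum_i\int\ell_if_{\sigma_i}\ls\frac1s\sum_id_i=d$. By Lemma \ref{lem:key}, \eqref{eq:finner} and \eqref{eq:gauge},
$$\Big(\frac{d!}{(d+1)^df(0)}\Big)^s\ls\Big(\int e^{-\ell}\Big)^s\ls\prod_{i=1}^r\int e^{-\ell_i}=\prod_{i=1}^r\frac{n!}{(n-d_i)!\,(n+1)^{d_i}f_{\sigma_i}(0)}.$$
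In view of \eqref{eq:marginal}, this is the refined form of \eqref{eq:main}. $\hfill\Box$

\begin{remark}\label{rem:compare}
Put $b_k=(k+1)^k/k!=\prod_{j=1}^k(1+1/j)^j$. The factors increase to $e$, so $b_d<e^d$ and $b_db_{n-d}\ls b_n$. The refined constant of Theorem \ref{th:main} equals
$$A(\Sigma)\prod_{i=1}^r\prod_{j=1}^{d_i}\eta_j,\qquad\hbox{where}\quad\eta_j=\frac{1-j/(n+1)}{1-j/(d+1)}.$$
Since $\eta_j$ is strictly increasing, the double product is less than $(\eta_1\cdots\eta_d)^s=(\kappa_{n,d}b_db_{n-d}/b_n)^s\ls\kappa_{n,d}^s$. The refined constant is therefore less than $A(\Sigma)\kappa_{n,d}^s$, which is what the sharp inequalities \eqref{eq:conj} and \eqref{eq:fradelizi} give together.
\end{remark}

\section{Lower bounds for the best constant}

Our examples are log-affine densities on convex sets. We first check that they may be used in place of section functions.

\begin{lemma}\label{lem:approx}
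Let $\Omega\subset\R^d$ be closed and convex, and let $p(x)=ce^{-\langle a,x\rangle}\one_\Omega(x)$ be a centered probability density. Then
$$C(\Sigma)\gr p(0)^{-s}\prod_{i=1}^rp_{\sigma_i}(0).$$
\end{lemma}

\begin{proof}
Note that $0\in{\rm int}(\Omega)$. For $m\gr1$ the convex set $\Omega\cap\{\langle a,x\rangle\ls m\}$ has non-empty interior and finite volume, so it is bounded. Hence
$$K_m=\{(x,y)\in\Omega\times\R^m:\|y\|_2\ls1-\langle a,x\rangle/m\}$$
is a convex body in $\R^{d+m}$. Its section function, divided by $|K_m|$, is $p^{(m)}(x)=c_m(1-\langle a,x\rangle/m)_+^m\one_\Omega(x)$, and its centroid has the form $(z_m,0)$. Since $(1-u/m)_+^m\ls e^{-u}$, dominated convergence gives $c_m\to c$ and $z_m\to0$. The definition of $C(\Sigma)$, applied to $K_m-(z_m,0)$, shows that
$$\prod_{i=1}^r\int_{F_{[d]\setminus\sigma_i}}p^{(m)}(z_m+y)\,dy\ls C(\Sigma)\,p^{(m)}(z_m)^s.$$
For $y\in{\rm int}(\Omega)$ we have $p^{(m)}(z_m+y)\to p(y)$, and the boundary of $\Omega$ meets each linear subspace in a null set of that subspace. Fatou's lemma finishes the proof.
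\end{proof}

\noindent{\bf Proof of Theorem \ref{th:lower}.} The upper bounds follow from Theorem \ref{th:main}, since $(d+1)^d<ed^d$ and $d!\gr\sqrt{2\pi d}\,(d/e)^d$. For the partition into singletons, the body $\{x\in\R^d:\|x\|_1\ls1\}\times[-1,1]^{n-d}$ gives $C(\Sigma)\gr d^d/d!$. Two lower bounds remain.

\smallskip
\noindent\emph{General covers.} Let $\Lambda(x)=x_1+\cdots+x_d$, and for non-empty $\tau\subseteq[d]$ let $w_\tau=|\tau|^{-1}\sum_{j\in\tau}e_j$. Every $x\in F_\tau$ can be written as $z+tw_\tau$ with $t=\Lambda(x)$ and $z\in H_\tau:=F_\tau\cap\ker\Lambda$. Normalize Lebesgue measure on $H_\tau$ so that $dx=dz\,dt$ (it is a unit mass if $|\tau|=1$), and put
$$v_l=\int_{H_\tau}e^{-\|z\|_1}dz,\qquad l=|\tau|.$$
Then $2^{-l}v_l$ is the density at $0$ of a sum of $l$ independent variables with density $\frac12e^{-|t|}$. By Fourier inversion,
\begin{equation}\label{eq:vl}
2^{-l}v_l=\frac1{2\pi}\int_\R\frac{du}{(1+u^2)^l}\gr2^{-d}v_d\gr\frac1{2\pi}\int_\R e^{-du^2}du=\frac1{2\sqrt{\pi d}}.
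\end{equation}
Set $G(x)=d+4d\Lambda(x)$ and $\Pi x=x-\Lambda(x)w_{[d]}$, and define
$$p(x)=\frac{4d}{v_d}\,e^{-G(x)}\,\one_{\{\|\Pi x\|_1\ls G(x)\}}.$$
Integrating first in $t$, we see that $\int p=1$. Under $p$ the vector $\Pi x$ is symmetric, and $G$ has density proportional to $u^{d-1}e^{-u}$ on $(0,\infty)$, hence mean $d$. So $p$ is centered. By \eqref{eq:vl},
\begin{equation}\label{eq:p0}
p(0)\ls8\sqrt\pi\,d^{3/2}\,2^{-d}e^{-d}.
\end{equation}

Fix $i$ and let $\tau=[d]\setminus\sigma_i$, $l=d-d_i\gr1$ and $\varepsilon=d_i/(2d^2)\ls1/8$. Since $\|\Pi w_\tau\|_1=2d_i/d$, every $x=z+tw_\tau\in F_\tau$ satisfies
$$\|\Pi x\|_1\ls\|z\|_1+\varepsilon|G(x)-d|.$$
Therefore $x$ lies in the support of $p$ whenever $G(x)\gr(\|z\|_1+\varepsilon d)/(1-\varepsilon)$. Integrating over these points, and using $1-\varepsilon\gr e^{-\varepsilon/(1-\varepsilon)}$ and \eqref{eq:vl}, we get
$$p_{\sigma_i}(0)\gr\frac{v_l}{v_d}(1-\varepsilon)^{l-1}e^{-\varepsilon d/(1-\varepsilon)}\gr2^{-d_i}e^{-2\varepsilon d/(1-\varepsilon)}\gr2^{-d_i}e^{-8d_i/(7d)}.$$
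Thus $\prod_ip_{\sigma_i}(0)\gr(2^{-d}e^{-8/7})^s$. As $8\sqrt\pi\,e^{8/7}<45$, the left hand inequality in \eqref{eq:lower} follows from \eqref{eq:p0} and Lemma \ref{lem:approx}.

\smallskip
\noindent\emph{Partitions.} Let $s=1$. We define a random vector $(U,W,X,Y)$ in $\R^d$. Here $U$ occupies one coordinate of $\sigma_1$ and $X$ the rest of $\sigma_1$, while $W$ occupies one coordinate of $\sigma_2$ and $Y$ all the remaining coordinates. The vectors $X$ and $Y$ may be empty. Their $d-2$ coordinates are independent, with density $\frac12e^{-|t|}$.

Let $L=\sqrt d-1$. Independently of $(X,Y)$, let $(\xi_1,\xi_2)$ have density $d^{-1/2}e^{L-t_1-t_2}$ on the set $\{t_1,t_2\gr0,\ t_1+t_2\gr L\}$, and put
$$U=\|Y\|_1+\xi_1,\qquad W=\|X\|_1+\xi_2.$$
The density of $(U,W,X,Y)$ is $2^{2-d}d^{-1/2}e^{L-u-w}$ on the convex set
$$\{u\gr\|y\|_1,\quad w\gr\|x\|_1,\quad u+w\gr\|x\|_1+\|y\|_1+L\}.$$
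Let $p$ be its centered translate. The sum $Z=\xi_1+\xi_2$ has density $d^{-1/2}te^{L-t}$ on $[L,\infty)$, so
$$\E Z=L+1+d^{-1/2},\qquad\E Z^2=d+3+2d^{-1/2}\ls d+5.$$
Since $\E(U+W)=d-2+\E Z$, we obtain
\begin{equation}\label{eq:p0b}
p(0)\ls2^{2-d}d^{-1/2}e^{1-d}.
\end{equation}
Given $Z$, each $\xi_j$ is uniform on $[0,Z]$. Hence $\Var\xi_j\ls\E Z^2/3$ and
$$\Var U+\Var W\ls d-2+\tfrac23(d+5)\ls\tfrac73d.$$
A log-concave density $q$ on $\R$ with mean $\mu$ and variance $v$ satisfies $q(\mu)\gr e^{-h(q)}\gr(2\pi ev)^{-1/2}$, by Jensen's inequality and the maximality of the Gaussian entropy. Let $q_U$ and $q_W$ be the densities of $U$ and $W$. Since $U$ is independent of $X$ and $W$ is independent of $Y$,
$$\prod_{i=1}^rp_{\sigma_i}(0)=2^{2-d}q_U(\E U)\,q_W(\E W)\gr\frac{2^{2-d}}{\pi e(\Var U+\Var W)}\gr\frac{3\cdot2^{2-d}}{7\pi ed}.$$
Together with \eqref{eq:p0b} and Lemma \ref{lem:approx}, this gives $C(\Sigma)\gr\frac{3}{7\pi e^2}\,\frac{e^d}{\sqrt d}\gr\frac{e^d}{55\sqrt d}$. $\hfill\Box$

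\medskip

\noindent{\bf Proof of Corollary \ref{cor:c0}.} We have $(d+1)^d/d!<e^d$ and $\prod_id_i^{d_i}\ls d^{ds}$, so Theorem \ref{th:main} implies \eqref{eq:BGL} with $c_0=e$. Conversely, suppose that \eqref{eq:BGL} holds with some $c_0$, and apply it to the partition $(\{1\},\{2,\ldots,d\})$. By Theorem \ref{th:lower},
$$\frac{e^d}{55\sqrt d}\ls\frac{(c_0d)^d}{(d-1)^{d-1}}\ls ed\,c_0^d.$$
Letting $d\to\infty$ we get $c_0\gr e$. $\hfill\Box$

\begin{remark}\label{rem:counter}
Let $\Sigma=(\{1\},\{2\})$ and let $p(x,y)=e^{x+y-1}$ on the half-strip $\{x+y\ls1,\ |x-y|\ls1\}$. This is a centered probability density with $p(0)=e^{-1}$ and $p_{\{1\}}(0)=p_{\{2\}}(0)=1-e^{-2}$. By Lemma \ref{lem:approx},
$$C(\Sigma)\gr e(1-e^{-2})^2>2.03.$$
So the constant $A(\Sigma)=2$ of the symmetric case does not suffice for centered bodies.
\end{remark}

\section{Inequalities about maximal sections}

We begin by moving all maximal sections to the origin. Steiner symmetrization was already used in this context by Meyer \cite{Meyer}; we apply it to the section function instead of the body.

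\begin{lemma}\label{lem:steiner}
Let $f$ be the section function of a convex body $K$ of volume $1$. There is an even upper semicontinuous density $f^*$ on $\R^d$, equimeasurable with $f$, such that $(f^*)^{1/m}$ is concave on its compact convex support, $f^*(0)=\max f^*=M_\sigma(K)$, and $f^*_\tau(0)\gr M_\tau(K)$ for every non-empty $\tau\subset[d]$.
\end{lemma}

\begin{proof}
Let $Q$ be the projection of $K$ onto $\R^d$. The set $\{(x,t):x\in Q,\ 0\ls t\ls f(x)^{1/m}\}$ is a convex body in $\R^{d+1}$. Its Steiner symmetral in the direction $e_j$, $j\in[d]$, is a set of the same form for a function $f'$. On every line parallel to $e_j$ the function $f'$ is the symmetric decreasing rearrangement of $f$. In particular $\max f'=\max f$.

If $j\notin\tau$, then $f'_\tau=f_\tau$ by Fubini's theorem. If $j\in\tau$, then $f'(x-x_je_j)\gr f(x)$ for all $x$, and integration gives $\sup f'_\tau\gr\sup f_\tau$. After symmetrizing in the directions $e_1,\ldots,e_d$ in turn, we reach a function $f^*$ that is even in each coordinate. This function and its marginals are even and log-concave, so they attain their maxima at $0$.
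\end{proof}

\noindent{\bf Proof of Theorem \ref{th:max}.} Let $|K|=1$, $M=M_\sigma(K)$ and $g=f^*/M$, so that $0\ls g\ls1$. Define $\rho_k$ by \eqref{eq:ball}, and let $D$ be the symmetric convex body with radial function $\rho_d$. In polar coordinates we find $|D|=\int g=1/M$.

We recall the standard proof that $\rho_k\ls\rho_d$ for $1\ls k<d$, because we need the case of equality. Fix $\theta$ and put $u(t)=g(t\theta)-\one_{[0,\rho_k]}(t)$. Then $\int_0^\infty u(t)t^{k-1}dt=0$, and hence
\begin{equation}\label{eq:rho}
\frac{\rho_d^d-\rho_k^d}{d}=\int_0^\infty u(t)\big(t^{d-k}-\rho_k^{d-k}\big)t^{k-1}dt\gr0,
\end{equation}
the integrand being non-negative. Equality holds only if $u=0$ almost everywhere.

Let $\tau_i=[d]\setminus\sigma_i$. Polar coordinates in $F_{\tau_i}$ and \eqref{eq:rho} with $k=d-d_i$ give
\begin{equation}\label{eq:sectionD}
M_{\sigma_i}(K)\ls f^*_{\sigma_i}(0)=M\int_{F_{\tau_i}}g\ls M\,|D\cap F_{\tau_i}|.
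\end{equation}
Now \eqref{eq:lia} yields $\prod_iM_{\sigma_i}(K)\ls A(\Sigma)M^r|D|^{r-s}=A(\Sigma)M^s$, which is \eqref{eq:max}.

Assume that $0\in{\rm int}(K)$ and that equality holds in \eqref{eq:conj}. Then equality holds in \eqref{eq:sectionD} for all $i$, and in \eqref{eq:lia} for $D$. By the equality case of \eqref{eq:rho}, $g=1$ almost everywhere on $D\cap F_{\tau_i}$. The set $\{g=1\}$ is closed and convex, so it contains the convex hull of the sets $D\cap F_{\tau_i}$. Every atom lies in some $\tau_i$, so this convex hull is $D$ by the equality case of \eqref{eq:lia}. Since $\int g=|D|$, it follows that $g=\one_D$ almost everywhere. By equimeasurability and upper semicontinuity, $f=M\one_Q$.

Finally, whenever $f=M\one_Q$ we have $|K\cap E_{\sigma_i}|=M|Q\cap F_{\tau_i}|$ and $|K|=M|Q|$. In this case \eqref{eq:conj} is exactly \eqref{eq:lia} for $Q$, and the characterization of equality follows from \cite{BKX}. $\hfill\Box$

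\medskip

Symmetrization does not preserve the value of $f$ at its barycenter. For Theorem \ref{th:simplex} we therefore replace this value by a smaller quantity that is preserved. We then pass to a density on a cone in $\R^{d+1}$ and estimate the entropy of its marginal with the next lemma.

\begin{lemma}\label{lem:holder}
Let $\Phi:(0,\infty)\to[0,\infty)$ be measurable, and assume that the numbers
$$N=\int_0^\infty\Phi^me^{-t}dt,\qquad\mu=\frac1N\int_0^\infty t\,\Phi^me^{-t}dt,\qquad\nu=\frac1N\int_0^\infty\Phi^{m+1}e^{-t}dt$$
are positive and finite. Then $N\ls m!\,\big(\frac{\nu}{m+1}\big)^me^{m+1-\mu}$.
\end{lemma}

\begin{proof}
Put $a=m+1-\mu$. By H\"older's inequality,
\begin{align*}
(m+1)N=\int_0^\infty(t+a)\Phi^me^{-t}dt&\ls(N\nu)^{\frac m{m+1}}\Big(\int_\R(t+a)_+^{m+1}e^{-t}dt\Big)^{\frac1{m+1}}\\
&=(N\nu)^{\frac m{m+1}}\big((m+1)!\,e^a\big)^{\frac1{m+1}}.
\end{align*}
Raise both sides to the power $m+1$ and divide by $(m+1)^{m+1}N^m$.
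\end{proof}

\noindent{\bf Proof of Theorem \ref{th:simplex}.} Let $|K|=1$ and $J=\int f^{1+1/m}=\int(f^*)^{1+1/m}$. Since $f$ is centered and $f^{1/m}$ is concave on its support, Jensen's inequality gives
\begin{equation}\label{eq:J}
J^m\ls f(0)=|K\cap E_\sigma|.
\end{equation}
For $y\in\R^d$ and $t>0$ define
$$\Phi(y,t)=t\,f^*(y/t)^{1/m},\qquad w(y,t)=\frac1{n!}\,\Phi(y,t)^me^{-t},\qquad q(y)=\int_0^\infty w(y,t)\,dt.$$
The function $\Phi$ is concave on the cone over the support of $f^*$ and vanishes outside it. Hence $w$ and $q$ are log-concave. The substitution $y=tx$ shows that
\begin{equation}\label{eq:moments}
\int w=1,\qquad\int tw=n+1,\qquad\int\Phi w=(n+1)J,\qquad q_{\sigma_i}(0)=\frac{(n-d_i)!}{n!}f^*_{\sigma_i}(0).
\end{equation}
Since $f^*$ is bounded and is positive near $0$, Lemma \ref{lem:holder} applies to $\Phi(y,\cdot)$ for every $y$, with $N=n!\,q(y)$. It gives
$$\log q(y)\ls\log\frac{m!}{n!}+m\log\frac{\nu(y)}{m+1}+m+1-\mu(y).$$
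By \eqref{eq:moments} we have $\int\mu q=n+1$ and $\int\nu q=(n+1)J$. Integrating against $q$ and using the concavity of the logarithm, we obtain
\begin{equation}\label{eq:hq}
d-h(q)\ls\log\frac{m!}{n!}+m\log\frac{(n+1)J}{m+1}=\log\Big(\frac{m!}{n!}\,\kappa_{n,d}\,J^m\Big).
\end{equation}
On the other hand, Lemma \ref{lem:steiner}, \eqref{eq:moments} and \eqref{eq:entropy} give
$$\prod_{i=1}^r\frac{(n-d_i)!}{n!}M_{\sigma_i}(K)\ls\prod_{i=1}^rq_{\sigma_i}(0)\ls\prod_{i=1}^re^{d_i-h(q_{\sigma_i})}\ls e^{s(d-h(q))}.$$
Combining this with \eqref{eq:hq} and \eqref{eq:J} we get \eqref{eq:simplex}.

For $\Delta=\conv\{0,e_1,\ldots,e_n\}$ we have $|\Delta|=1/n!$ and $M_{\sigma_i}(\Delta)=1/(n-d_i)!$. All coordinates of the centroid of $\Delta$ equal $1/(n+1)$, so the section through the centroid parallel to $E_\sigma$ has volume
$$\frac1{m!}\Big(1-\frac d{n+1}\Big)^m=\frac1{m!\,\kappa_{n,d}}.$$
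These values give equality in \eqref{eq:simplex}. $\hfill\Box$

\footnotesize
\medskip

\noindent{\bf Keywords:} Convex bodies, coordinate sections, dual Loomis-Whitney inequality, uniform covers, log-concave densities.

\smallskip

\noindent{\bf 2020 MSC:} Primary 52A20; Secondary 52A23, 52A38, 52A40.

\end{document}
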